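# SLOPE controls the false discovery rate under the global null for every design

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an analyst who selects variables using sorted $\ell_1$ penalized estimation (SLOPE), with weights equal to the Benjamini–Hochberg critical values at level $q$. These weights were derived for orthogonal designs, where they control the false discovery rate. For a general design, it has not been known whether they do so even when the response is pure noise. In this paper, we show that they do, for every design matrix, every number of predictors, and every $q\le 0.2$. Equivalently, at these levels the convex hull of the acceptance region of the two-sided Simes test has Gaussian probability at least $1-q$, whatever the correlation matrix. For all $q\in(0,1)$, we obtain the same guarantee after averaging adjacent weights. We also prove a product form of the Simes inequality, with the exact Simes constants, at all levels and under arbitrary Gaussian correlation. The two-sided Gaussian Simes inequality itself remains open.

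## 1 Introduction

A variable selection procedure should rarely report a discovery when there is nothing to discover. We study this requirement in the linear model
$$y=X\beta+\epsilon,\qquad \epsilon\sim\mathcal N_n(0,I_n),\tag{1}$$
where $X\in\mathbb R^{n\times p}$ is fixed and has columns of unit length. The error variance is known and has been scaled to one. We allow $p>n$.

Bogdan et al. (2015) proposed the procedure in Box 1. Throughout, $|b|_{(1)}\ge\dots\ge|b|_{(p)}$ denote the ordered absolute entries of a vector $b$.

> **Box 1: SLOPE at level $q$ in the model (1).**
>
> Step 1: Set $\lambda_j=\Phi^{-1}\{1-jq/(2p)\}$ and $J(b)=\sum_{j=1}^p\lambda_j|b|_{(j)}$.
>
> Step 2: Let $\hat\beta$ minimize $\frac12\|y-Xb\|^2+J(b)$, and select the variables with $\hat\beta_j\neq0$.

They proved that the false discovery rate (FDR) is at most $q$ if the columns of $X$ are orthogonal. How much of this guarantee survives when they are not?

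If $\beta\neq0$, then in general none of it does: two correlated predictors can bring the FDR close to $1/2$ (Remark 2). This leaves the global null $\beta=0$, under which the FDR equals the probability of selecting anything at all. For the lasso with penalty $\lambda_1$, Bonferroni's inequality bounds this probability by $q$. However, SLOPE has $p-1$ further, smaller weights, and correlated predictors can take advantage of them by entering together.

Existing theory does not answer the question. Su and Candès (2016) and Kos and Bogdan (2020) give asymptotic results for Gaussian random designs and inflated weights. The noise bound of Bellec et al. (2018) holds for any design, but needs weights that are larger by a constant factor.

One can also bound the null FDR by the size of the test of Simes (1986). For an arbitrary design, this gives $q\sum_{j\le p}1/j$ (Hommel, 1983), which is about $9.8q$ when $p=10^4$. Whether the Simes test has level $q$ for all two-sided Gaussian statistics is an open problem. Zhang (2026) has recently proved this when $q$ is below a non-explicit cutoff that may depend on $p$, when $p=3$ and $q=0.05$, and for certain sparse correlation matrices. See Appendix A.

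This paper makes the following contributions:

1. We prove that Box 1 has FDR at most $q$ under the global null, for all $X$ and all $q\le0.2$.
2. We show that averaging adjacent weights, while keeping $\lambda_1$, gives the same guarantee for all $q\in(0,1)$.
3. We prove a product form of the Simes inequality for every dimension, level and correlation matrix.
4. We deduce a prediction bound for SLOPE with uninflated weights, and null error control for the FDR-penalized rule of Abramovich et al. (2006) under correlated noise.

Section 2 states the main results and develops the approach. Section 3 gives the two consequences, and Section 4 discusses what is left open. Appendix A relates the results to the Simes inequality. All proofs are in Appendix B.

## 2 Controlling the null error for an arbitrary design

### 2.1 Preliminaries

Let $Z\in\mathbb R^p$ be a centered Gaussian vector with unit variances. Its correlation matrix is arbitrary and may be singular. Write $\bar\Phi=1-\Phi$, let $P_i=2\bar\Phi(|Z_i|)$, and order these p-values as $P_{(1)}\le\dots\le P_{(p)}$.

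In the model (1), we take $Z=X^\top\epsilon$. Summation by parts shows that $Z^\top b\le J(b)$ for all $b$ if and only if
$$\sum_{j\le s}|Z|_{(j)}\le\sum_{j\le s}\lambda_j\qquad\text{for } s=1,\dots,p.\tag{2}$$
If $\beta=0$ and (2) holds, then zero minimizes the SLOPE objective. It is the only minimizer, because all minimizers have the same fitted values and hence the same penalty. If $\beta=0$ and (2) fails, then zero is not a minimizer. The null FDR is therefore the probability that (2) fails.

### 2.2 Main results

**Theorem 2.1.** *For every $p\ge1$, every correlation matrix, and every $q\in(0,0.2]$, the event (2) has probability at least $1-q$. Consequently, when $\beta=0$, the procedure in Box 1 has FDR at most $q$ for every design $X$.*

The next result places no restriction on the level.

**Theorem 2.2.** *The following hold for every $p\ge1$, every correlation matrix, and every $q\in(0,1)$.*

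*(i) The event (2) has probability at least $1-q$ if, for each $j\ge2$, the weight $\lambda_j$ is replaced by $(\lambda_{j-1}+\lambda_j)/2$.*

*(ii) We have*
$$\Pr\Big(\prod_{j\le s}P_{(j)}<\prod_{j\le s}\frac{jq}{p}\ \text{ for some } s\le p\Big)\le q.$$

**Remark 1.** The bound $q$ cannot be replaced by $cq$ for any $c<1$. For independent statistics, the term $s=1$ alone contributes $1-(1-q/p)^p\ge q-q^2/2$.

**Remark 2.** The assumption $\beta=0$ is needed. Take $p=2$, $X_1^\top X_2=\gamma$, and $\beta=(\beta_1,0)$, and let $\beta_1\to\infty$. With probability tending to one, $\hat\beta_2=0$ then requires $|\gamma\lambda_1+\sqrt{1-\gamma^2}\,\xi|\le\lambda_2$, where $\xi$ is standard normal. Since $\lambda_1>\lambda_2$, the probability of this event vanishes as $\gamma\to1$. The limiting FDR is thus at least $1/2$.

### 2.3 A conditional approach

We divide each false rejection among the $p$ coordinates, and then bound the expected share of coordinate $i$ by conditioning on $Z_i$. This plan is familiar from Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008), who assume positive regression dependence. That assumption can fail for two-sided Gaussian tests.

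A weaker property always holds. Given $Z_i$, the probability that the other coordinates lie in a symmetric *convex* set decreases with $|Z_i|$. Šidák (1967) used this consequence of the theorem of Anderson (1955). We will construct shares that depend on the other coordinates only through such sets.

We first change scale. Let $U_i=pP_i/q$, which is uniform on $(0,p/q)$.

**Definition 1.** A *scale* is a function $\rho:(0,\infty)\to[1,\infty)$ with the following three properties:

- $\rho=1$ on $(0,1]$.
- $\log\rho(u)$ is a convex function of $\log u$.
- With $\ell(u)=\int_u^1\rho(v)\,dv/v$, the map $x\mapsto\ell\{2p\bar\Phi(x)/q\}$ is convex on $[0,\infty)$.

A scale is *regular* if the slope of $\log\rho(u)$ in $\log u$ is at most $0.27$, and $\rho(u)^2\le1+0.65\log u$ for $1\le u\le p$.

Every scale is continuous and nondecreasing. Given a scale, put $m(t)=\int_0^t\rho(v)\,dv$, and let $S_s$ be the sum of the $s$ largest of $\ell(U_1),\dots,\ell(U_p)$. Integration by parts gives
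$$\int_0^u\ell(v)\,dv=u\ell(u)+m(u).\tag{3}$$

**Definition 2.** A *boundary for $S_s$* is a continuous, strictly increasing, piecewise $C^1$ function $B_s$ on an interval $[t_s,\infty)$, with $t_s>0$, that has the following property. Write $h_s(t)=B_s(t)-s\ell(t)$, and let $B_s'$ be the right derivative. Each $t>t_s$ satisfies at least one of these conditions:

- **(A)** $t>s$, and $h_s=m-1$ on $[t,\infty)$.
- **(B)** $h_s(t)>0$, and $tB_s'(t)\{m(t)-h_s(t)\}\le h_s(t)$.

In addition, (A) holds for all large $t$.

The next result contains all of the probability theory that we need.

**Proposition 2.1.** *For any scale and any boundaries $B_1,\dots,B_p$,*
$$\Pr\{S_s>B_s(t_s)\text{ for some }s\le p\}\le q.$$

The simplest boundary is
$$B_s(t)=m(t)-1+s\ell(t),\qquad t\ge t_s=s.\tag{4}$$
It is strictly increasing, because $tB_s'(t)=(t-s)\rho(t)$. By (3), it starts at $\int_1^s\ell$. The Benjamini–Hochberg weights require the lower starting value $\sum_{j\le s}\ell(j)$, and condition (B) allows us to close this gap.

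**Proposition 2.2.** *For any regular scale and any $s\le p$, there is a boundary with $B_s(t_s)=\sum_{j\le s}\ell(j)$.*

Finally, we need a scale on which $\ell(U_i)$ is linear in $|Z_i|$ over the range of the weights.

**Proposition 2.3.** *There are a scale and a constant $c>0$ such that*
$$\ell(u)=c\big[\Phi^{-1}\{1-uq/(2p)\}-\lambda_1\big]\quad\text{for }1\le u\le p,$$
*and $\ell(U_i)\ge c(|Z_i|-\lambda_1)$ for all $i$. This scale is regular if $q\le0.2$.*

## 3 Two consequences

The event (2) involves only the noise. Theorem 2.1 is therefore informative for every $\beta$.

**Proposition 3.1.** *Let $q\le0.2$. For every $X$ and $\beta$, with probability at least $1-q$,*
$$\|X(\hat\beta-\beta)\|^2\le\inf_b\big\{\|X(b-\beta)\|^2+4J(b)\big\}.$$

The step from (2) to this bound is standard. What is new is that the weights need no inflation.

Next, consider a vector of normal means. Abramovich et al. (2006) choose how many observations to retain by minimizing a penalized sum of squares. When all of the means are zero, their criterion is
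$$\sum_{j>k}|Z|_{(j)}^2+\sum_{j\le k}\lambda_j^2,\qquad k=0,\dots,p.\tag{5}$$

**Proposition 3.2.** *For every correlation matrix and every $q\in(0,1)$, the choice $k=0$ minimizes (5) with probability at least $1-q$.*

## 4 Discussion

At all conventional levels, the standard SLOPE weights protect against a pure noise response, however strongly the predictors are correlated. Several questions remain:

- Does Theorem 2.1 hold for $q>0.2$? We use the restriction only to verify regularity in Proposition 2.3.
- Does the result persist when the error variance is estimated?
- Does the Simes inequality hold for all two-sided Gaussian tests? Our argument does not prove this. It relies on convexity, and the Simes acceptance region is not convex.

## Appendix A. Connections to the Simes inequality

Up to a null set, the Simes test accepts when $|Z|_{(j)}\le\lambda_j$ for all $j$. This region contains the signed permutations of $(\lambda_1,\dots,\lambda_p)$. It is also contained in their convex hull, which is the set defined by (2). Thus (2) defines the convex hull of the Simes acceptance region.

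Theorem 2.1 can therefore be restated as follows. For $q\le0.2$, *every convex set that contains the Simes acceptance region has probability at least $1-q$.*

The Simes test itself is valid under independence (Simes, 1986) and under suitable positive dependence (Sarkar, 1998; Benjamini and Yekutieli, 2001). The results of Zhang (2026) also concern the full Simes test. Where they apply, they are stronger than Theorem 2.1. They do not supply a level at which validity holds for all dimensions and all correlation matrices.

The statistics in Theorem 2.2(ii) are the rank truncated products of Dudbridge and Koeleman (2003). The theorem calibrates them simultaneously over all truncation points, without knowledge of the correlations. The term $s=1$ is the Bonferroni test, so the other $p-1$ terms are added without lowering the Bonferroni threshold.

## Appendix B. Proofs of the results in Sections 2 and 3

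Write $\lambda(u)=\Phi^{-1}\{1-uq/(2p)\}$, so that $|Z_i|=\lambda(U_i)$. Let $\kappa=\Phi'/\bar\Phi$ be the normal hazard rate. We use two standard facts:
$$0<\kappa'(x)=\kappa(x)\{\kappa(x)-x\}<1,\qquad \frac{x}{\kappa(x)}=\int_0^\infty e^{-v-v^2/(2x^2)}\,dv\quad(x>0).\tag{6}$$
In particular, $x/\kappa(x)$ is increasing and less than one.

### B.1 A conditioning lemma

We use the theorem of Anderson (1955) in the following form. If $\xi$ is a centered Gaussian vector, $\gamma$ is a fixed vector, and $A$ is convex and symmetric about the origin, then $x\mapsto\Pr(\xi+x\gamma\in A)$ is even, and nonincreasing on $[0,\infty)$.

**Lemma B.1.** *Let $G:(0,p/q]\times\mathbb R^{p-1}\to[0,1]$ be measurable and nondecreasing in its first argument. Suppose that every set $\{z:G(u,z)\ge a\}$ is symmetric and convex. Then*
$$g=\liminf_{k\to\infty}\ k\{G(U_i,Z_{-i})-G(U_i-1/k,Z_{-i})\}$$
*satisfies $g\ge0$ and $\mathbb Eg\le q/p$.*

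*Proof.* Write $Z_{-i}=\xi+Z_i\gamma$, with $\xi$ centered Gaussian and independent of $Z_i$. Put $F(u,v)=\mathbb E\,G\{u,\xi+\lambda(v)\gamma\}$. Since $\lambda$ is decreasing, Anderson's theorem shows that $F$ is nondecreasing in $v$. For small $\eta>0$, it follows that
$$\begin{aligned}
\mathbb E\big[G(U_i,Z_{-i})-G(U_i-\eta,Z_{-i});\,U_i>\eta\big]
&=\frac qp\int_\eta^{p/q}\{F(u,u)-F(u-\eta,u)\}\,du\\
&\le\frac qp\int_\eta^{p/q}\{F(u,u)-F(u-\eta,u-\eta)\}\,du\le\frac{q\eta}{p}.
\end{aligned}$$
The last integral telescopes, and $0\le F\le1$. The increments of $G$ are nonnegative, so Fatou's lemma completes the proof. ∎

### B.2 Proof of Proposition 2.1

**Step 1: a family of distribution functions.** For $u,t>0$, define
$$C(u,t)=\frac1{m(t)}\int_0^{\min(u,t)}\{\ell(v)-\ell(t)\}\,dv,$$
and set $C(u,0)=1$. By (3), $C(u,t)=1$ for $u\ge t$. Thus $C$ is continuous, takes values in $[0,1]$, and is nondecreasing in $u$.

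Let $\mu(t)=m(t)/t$, so that $\mu\ge1$. Fix $u<t$ and put $w=\ell(u)-\ell(t)$. Then $C(u,t)=u\{w+\mu(u)\}/m(t)$, and differentiation gives
$$\partial_uC=\frac{w}{m(t)},\qquad -t\,\partial_tC=\frac{u\,\psi}{m(t)},\qquad\text{where }\ \psi=\frac{\rho(t)}{\mu(t)}\{w+\mu(u)-\mu(t)\}.\tag{7}$$
We claim that
$$\psi\ge w\qquad\text{and}\qquad\psi\ge\frac{\rho(t)}{\mu(t)}\{w+1-\mu(t)\}.\tag{8}$$

The second bound holds because $\mu(u)\ge1$. For the first, the convexity of $\log\rho$ in $\log v$ implies that
$$\frac{\mu(v)}{\rho(v)}=\int_0^1\frac{\rho(vx)}{\rho(v)}\,dx$$
is nonincreasing in $v$. Since $(\ell+\mu)'(v)=-\mu(v)/v$, we obtain
$$w+\mu(u)-\mu(t)=\int_u^t\frac{\mu(v)}v\,dv\ge\frac{\mu(t)}{\rho(t)}\int_u^t\frac{\rho(v)}v\,dv=\frac{\mu(t)}{\rho(t)}\,w.$$
This proves (8). In particular, $C$ is nonincreasing in $t$.

**Step 2: the shares.** Define
$$T=\sup\{t:\ t\ge t_s\text{ and }S_s>B_s(t)\text{ for some }s\},$$
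with $T=0$ if this set is empty. Condition (A) implies that $B_s(t)\to\infty$, so $T$ is finite. For $t\ge0$,
$$\{T\le t\}=\bigcap_s\big\{S_s\le B_s(\max(t,t_s))\big\}.$$

By Definition 1, each $\ell(U_j)$ is a convex function of $Z_j$ that increases with $|Z_j|$. Each $S_s$ is a maximum of sums of such functions. Hence $T$ is nonincreasing in $U_i$. For fixed $U_i$, its sublevel sets in $Z_{-i}$ are symmetric and convex.

It follows that $G_i(U_i,Z_{-i})=C(U_i,T)$ satisfies the assumptions of Lemma B.1. Let $g_i\ge0$ be the resulting variable, so that $\mathbb E\sum_ig_i\le q$. The event in the proposition is $\{T>0\}$. It therefore suffices to show that $\sum_ig_i\ge1$ whenever $T>0$.

**Step 3: the shares sum to at least one.** Suppose that $T=t>0$. Then there is an $s$ with $t>t_s$ and $S_s=B_s(t)$. Let $I$ index the $s$ largest values of $\ell(U_i)$, and put $w_i=\ell(U_i)-\ell(t)$. Then
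$$\sum_{i\in I}w_i=h_s(t).$$

Let $\omega>0$ satisfy $\omega\ge tB_s'(t)$, and take $i\in I$ with $w_i>0$, that is, with $U_i<t$. Lowering $U_i$ by $\eta$ raises $S_s$ by at least $\eta/U_i$, because $\rho\ge1$. It therefore raises $T$ by at least $t\eta/(\omega U_i)+o(\eta)$. Since $C$ is nonincreasing in $t$, and is continuously differentiable on $\{u<t\}$, (7) yields
$$g_i\ge\frac{w_i+\psi_i/\omega}{m(t)},\tag{9}$$
where $\psi_i$ is the value of $\psi$ at $u=U_i$. Below, we suppress the argument $t$.

*Suppose that (A) holds.* Take $\omega=(t-s)\rho$. By (8) and (9),
$$m\,g_i\ge w_i+\frac{w_i+1-\mu}{(t-s)\mu}.$$
This also holds if $w_i\le0$, since the right-hand side is then nonpositive. Sum over $i\in I$, and use $h_s=m-1$ and $m=t\mu$:
$$m\sum_{i\in I}g_i\ge m-1+\frac{(t-s)\mu+s-1}{(t-s)\mu}\ge m.$$

*Suppose that (B) holds.* Take $\omega=tB_s'$ if this is positive, and otherwise take $\omega>0$ sufficiently small. In both cases, $\omega(m-h_s)\le h_s$. By (8) and (9), $m\,g_i\ge w_i(1+1/\omega)$. Again this also holds if $w_i\le0$. Summing gives
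$$m\sum_{i\in I}g_i\ge h_s+h_s/\omega\ge m.\qquad∎$$

### B.3 Proof of Proposition 2.2

We begin with an elementary inequality. For an integer $s\ge2$, define
$$R=\sqrt{1+0.65\log s},\qquad E=\frac{R^3-1}{1.95},\qquad H=s\log s-\log s!,$$
$$K=\frac{H^2}{sR},\qquad V=\frac{6K}{12(1+E)+K},\qquad D=\max(E-V,0).$$

**Lemma B.2.** *For every $s\ge2$, we have $RD(1+D)^2\le H$.*

*Proof.* Both $R$ and $E$ increase with $s$. The increments $H(s+1)-H(s)=s\log(1+1/s)$ are positive and increasing, and $H(1)=0$. Hence $H$, $H/s$ and $H^2/s$ also increase. Moreover, $V$ increases with $K$ and decreases with $E$.

On a range of values of $s$, we may therefore evaluate $R$ and $E$ at the right endpoint, and $H$ and $H^2/s$ at the left endpoint. This gives the following bounds.

| $s$ | $R\le$ | $E\le$ | $V\ge$ | $RD(1+D)^2\le$ | $H\ge$ |
|---|---|---|---|---|---|
| 2 | 1.205 | 0.384 | 0.071 | 0.66 | 0.693 |
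| 3 | 1.310 | 0.639 | 0.170 | 1.33 | 1.504 |
| 4 | 1.379 | 0.832 | 0.264 | 1.93 | 2.367 |
| 5 | 1.431 | 0.989 | 0.351 | 2.45 | 3.259 |
| 6 | 1.472 | 1.121 | 0.430 | 2.91 | 4.171 |
| 7–8 | 1.534 | 1.337 | 0.476 | 4.58 | 5.096 |
| 9–11 | 1.600 | 1.587 | 0.588 | 6.39 | 6.973 |
| 12–16 | 1.674 | 1.893 | 0.730 | 9.11 | 9.831 |
| 17–25 | 1.759 | 2.276 | 0.926 | 13.2 | 14.65 |
| 26–45 | 1.864 | 2.809 | 1.192 | 20.7 | 23.44 |
| 46–100 | 1.999 | 3.580 | 1.615 | 34.6 | 43.16 |
| 101–300 | 2.170 | 4.725 | 2.329 | 60.0 | 97.77 |
| 301–1000 | 2.344 | 6.084 | 3.573 | 72.6 | 297.2 |

For $s\ge1000$, we have $R^3\ge12.8$, and so $E\le0.52R^3$ and $1+E\le0.56R^3$. The ratio $R^{10}/s$ is decreasing on this range, and is less than $5$ at $s=1000$. Thus
$$RD(1+D)^2\le0.17R^{10}\le0.85s.$$
On the other hand, $H/s\ge297.2/301>0.85$. ∎

*Proof of Proposition 2.2.* For $s=1$, the boundary (4) starts at $\ell(1)=0$, as required. Now fix $2\le s\le p$, and put
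$$L=\sum_{j\le s}\ell(j),\qquad\delta=\int_1^s\ell-L.$$
Since $\ell$ is strictly decreasing and $\ell(1)=0$, we have $\delta>0$. Since $\rho\ge1$, we have $L-s\ell(s)\ge H$. By (3),
$$m(s)+s\ell(s)-L=1+\delta.$$

Regularity implies that $\rho\le R$ on $(0,s]$. It also implies that $\rho(v)/v$ is decreasing, so $\ell$ is convex. The trapezoid rule then gives
$$\delta\le\frac{\ell(1)-\ell(s)}2\le\frac12\int_0^{\log s}\sqrt{1+0.65x}\,dx=E.$$
We build $B_s$ in three pieces.

**First piece.** Let $r_0=H/(sR)$ and $t_s=se^{-r_0}$. For $t=se^{-r}$ with $0\le r\le r_0$,
$$L-s\ell(t)\ge sR(r_0-r),\tag{10}$$
$$m(t)+s\ell(t)-L=1+\delta+\int_t^s(s-v)\rho(v)\frac{dv}v\le1+E+\frac{sRr^2}2.\tag{11}$$
In (11), we used $s-v\le s\log(s/v)$. Let $f(r)$ be the ratio of the right-hand side of (10) to that of (11).

The measure $sR(r_0-r)\,dr$ on $[0,r_0]$ has mass $K/2$. After normalization, it gives $r^2$ the mean $r_0^2/6$. Jensen's inequality therefore yields
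$$\int_0^{r_0}f\ge\frac{K/2}{1+E+K/12}=V.$$
Choose $a\in(0,1]$ with $a\int_0^{r_0}f=\min(\delta,V)$, and set
$$B_s(se^{-r})=L+a\int_r^{r_0}f.$$

This piece is strictly increasing in $t$ and starts at $L$. It satisfies $tB_s'(t)\le f(r)$ and $h_s(t)\ge L-s\ell(t)$. Hence (10) and (11) give condition (B) for $t_s<t<s$. At the right endpoint,
$$h_s(s)\ge H,\qquad m(s)-h_s(s)=1+d,\qquad\text{where }d=\max(\delta-V,0)\le D.$$

If $d=0$, we continue with (4) on $[s,\infty)$. Then (B) holds at $t=s$ because $B_s'(s)=0$, and (A) holds for $t>s$, so the construction is complete. Assume from now on that $d>0$.

**Second piece.** Put $\theta=h_s(s)/(1+d)$, so that $(1+d)(1+\theta)=m(s)\ge s$. By Lemma B.2,
$$\theta\ge\frac H{1+d}\ge Rd(1+d),\qquad\text{and hence}\qquad\theta(1+\theta)\ge sRd.\tag{12}$$
We also have
$$\theta-0.135\ge0.82\,d.\tag{13}$$
Indeed, if $d\le0.3$, then $\theta\ge(\log2)/1.3>0.5$. If $d>0.3$, then $\theta-0.82d\ge d(0.18+d)>0.135$.

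For $t=se^r$ with $0\le r\le d/\theta$, define $B_s$ by
$$m(t)-h_s(t)=1+d-\theta r.$$
This agrees with the first piece at $t=s$, and $tB_s'(t)=(t-s)\rho(t)+\theta>0$. Condition (B) follows if
$$(1+d-\theta r)\{1+\theta+(t-s)\rho(t)\}\le m(t).$$
Since $(1+d)(1+\theta)=m(s)$, this is equivalent to
$$(d-\theta r)(t-s)\rho(t)+\int_s^t\{\rho(t)-\rho(v)\}\,dv\le\theta(1+\theta)r.\tag{14}$$

By regularity, $\rho(t)-\rho(v)\le0.27\rho(t)\log(t/v)$. By convexity, $\int_s^t\log(t/v)\,dv\le(t-s)r/2$. Together with (13), these bound the left-hand side of (14) by
$$(t-s)\rho(t)\{d-(\theta-0.135)r\}\le(t-s)\rho(t)\,d\,e^{-0.82r}.$$
Regularity also gives $\rho(t)\le Re^{0.27r}$. Since $r\le d/\theta\le1$ by (12), we have
$$t-s\le sr\,e^{r/2+r^2/24}\le sr\,e^{0.55r}.$$
The left-hand side of (14) is thus at most $sRdr$, and (14) follows from (12).

**Third piece.** At $t=se^{d/\theta}>s$, we have $h_s=m-1$. From this point on we use (4), which satisfies (A). ∎

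### B.4 Proof of Proposition 2.3

Put $c=\kappa(\lambda_1)$, and let $\rho_0(u)=c/\kappa\{\lambda(u)\}$ for $0<u\le p/q$. We have $d\lambda/d\log u=-1/\kappa(\lambda)$. Hence, by (6),
$$\frac{d\log\rho_0}{d\log u}=1-\frac{\lambda(u)}{\kappa\{\lambda(u)\}}=:A(u),$$
and $A$ is positive and increasing. Define
$$\rho(u)=\begin{cases}1,&u\le1,\\ \rho_0(u),&1\le u\le p,\\ \rho_0(p)\,(u/p)^{A(p)},&u\ge p.\end{cases}$$
Then $\log\rho$ is convex in $\log u$, and $\ell(u)=c\{\lambda(u)-\lambda_1\}$ on $[1,p]$.

Let $u=2p\bar\Phi(x)/q$. The derivative of $\ell(u)$ with respect to $x$ is
$$\rho(u)\kappa(x)=c\,\rho(u)/\rho_0(u).$$
The ratio $\rho/\rho_0$ is nonincreasing in $u$, so this derivative is nondecreasing in $x$. Thus $\ell(u)$ is convex in $x$, and $\rho$ is a scale. The tangent line at $x=\lambda_1$ gives $\ell(U_i)\ge c(|Z_i|-\lambda_1)$.

Now let $q\le0.2$. Then $\lambda_p\ge x_0=\Phi^{-1}(0.9)=1.28155\ldots$, and $\kappa(x_0)=1.75498\ldots$. The slope of $\log\rho$ is at most
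$$A(p)\le1-x_0/\kappa(x_0)<0.27.$$
By (6), the derivative of $\kappa\{\lambda(u)\}^2$ with respect to $\log u$ is $-2\kappa'>-2$. For $1\le u\le p$, it follows that
$$\rho(u)^2\le1+\frac{2\log u}{\kappa\{\lambda(u)\}^2}\le1+\frac{2\log u}{\kappa(x_0)^2}\le1+0.65\log u.\qquad∎$$

### B.5 Proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Use the scale of Proposition 2.3. If (2) fails at $s$, then
$$S_s\ge c\sum_{j\le s}(|Z|_{(j)}-\lambda_1)>c\sum_{j\le s}(\lambda_j-\lambda_1)=\sum_{j\le s}\ell(j).$$
By Propositions 2.1 and 2.2, the probability that this occurs for some $s$ is at most $q$. The statement about the FDR follows from Section 2.1. ∎

*Proof of Theorem 2.2.* For (i), use the scale of Proposition 2.3 and the boundaries (4), which do not require regularity. On $[1,p]$, the function $\lambda$ is convex, and hence so is $\ell$. If the modified event fails at $s$, then
$$S_s>\sum_{j=2}^s\frac{\ell(j-1)+\ell(j)}2\ge\int_1^s\ell=B_s(t_s).$$
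Proposition 2.1 gives the result.

For (ii), take $\rho\equiv1$, so that $\ell(u)=-\log u$. This is a regular scale for every $q$, because $-\log\bar\Phi$ is convex. The inequality $S_s>\sum_{j\le s}\ell(j)$ now reads
$$\prod_{j\le s}\frac{pP_{(j)}}{q}<s!.$$
Propositions 2.1 and 2.2 give the result. ∎

### B.6 Proofs of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* For any $b$, the optimality of $\hat\beta$ gives
$$(y-X\hat\beta)^\top X(b-\hat\beta)\le J(b)-J(\hat\beta).$$
On the event (2), we have $Z^\top(\hat\beta-b)\le J(\hat\beta)+J(b)$. Adding the two inequalities yields
$$(\hat\beta-\beta)^\top X^\top X(\hat\beta-b)\le2J(b).$$
Twice the left-hand side equals $\|X(\hat\beta-\beta)\|^2+\|X(\hat\beta-b)\|^2-\|X(b-\beta)\|^2$. Theorem 2.1 completes the proof. ∎

*Proof of Proposition 3.2.* By Theorem 2.2(ii), with probability at least $1-q$, the vector with entries $-\log\bar\Phi(|Z_j|)$ is weakly majorized by the vector with entries $-\log\bar\Phi(\lambda_j)$.

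For $x\ge0$, regard $x^2$ as a function of $-\log\bar\Phi(x)$. Its derivative is $2x/\kappa(x)$, so it is increasing and convex by (6). Increasing convex functions preserve weak majorization (Marshall et al., 2011, Chapter 5). Hence $\sum_{j\le k}|Z|_{(j)}^2\le\sum_{j\le k}\lambda_j^2$ for all $k$. This is the statement that $k=0$ minimizes (5). ∎
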